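\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Local vanishing via Stokes' theorem]{Local vanishing for rational singularities via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon Y\to Z$ be a log resolution of an $n$-dimensional complex variety with rational singularities, with reduced exceptional divisor $E$. We give a short proof of the vanishing
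$$R^{n-1}f_*\Omega^1_Y(\log E)=0,$$
due to Musta\c{t}\u{a}, Olano and Popa for isolated singularities and to Kebekus and Schnell in general. The proof consists of duality and one integration by parts, and uses no Hodge theory. The same computation shows that forms on the smooth locus of $Z$ extend to $Y$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the following local vanishing theorem:

\begin{introtheorem}\label{main}
Let $Z$ be a normal complex variety of dimension $n\geq 2$, and let $f\colon Y\to Z$ be a resolution with reduced exceptional divisor $E$. Assume that $E$ has simple normal crossings and that $R^{n-1}f_*\shO_Y=0$. Then
$$R^{n-1}f_*\Omega^1_Y(\log E)=0.$$
\end{introtheorem}

The hypothesis on $\shO_Y$ holds if $Z$ has rational singularities. In that setting the statement was conjectured by Musta\c{t}\u{a}, Olano and Popa. Their main result \cite[Theorem~B]{MOP} is the case of isolated singularities, and they also treated toric varieties. Their motivation came from Saito's Hodge filtration: by \cite[Theorem~E]{MOP}, the vanishing implies that for a divisor $D$ with rational singularities on a smooth variety $X$ of dimension at least $3$, the filtration on $\shO_X(*D)$ is generated at level $\dim X-3$. Kebekus and Schnell \cite[Theorem~1.10]{KS} then proved the full conjecture, under the weaker hypothesis above and for complex spaces. Thus it is the proof that is new here, and not the statement.

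The earlier proofs rest on Hodge theory. The one in \cite{MOP} combines the Steenbrink-type vanishing theorem of \cite{GKKP}, the Du Bois property of rational singularities, the purity of $H^n(E)$, and the nondegeneracy of the intersection forms of de Cataldo and Migliorini \cite{dCM}. For isolated singularities the deduction can be shortened by means of Steenbrink's Du Bois and link invariants (see \cite{St} and \cite[\S2]{FL}), but the inputs are essentially the same, with the last two appearing as the semipurity of the link. The proof in \cite{KS} uses the Decomposition Theorem and mixed Hodge modules, and the refinement for hypersurfaces in \cite{MP} also relies on Saito's theory.

Our argument uses resolution of singularities, coherent duality and Stokes' theorem. It needs no vanishing theorem, and it does not distinguish between isolated and non-isolated singularities. By duality, we have to show that a compatible system of local $(n-1)$-forms, with poles along a fiber of $f$, is trivial. The hypothesis says that this is so for $n$-forms, hence the differentials of our forms have no poles. We glue the forms by a partition of unity and integrate by parts against a plurisubharmonic function with logarithmic singularities along $E$. This gives an $L^2$ bound that no form with a pole can satisfy. A second use of the hypothesis then finishes the proof.

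Several ingredients are borrowed. The passage to cohomology with supports in a fiber is standard in this subject; see for instance \cite{GKK}. The principle that the poles of an $(n-1)$-form are controlled by those of its differential goes back to van Straten and Steenbrink \cite{vSS}, and is central in \cite{KS}. The inequality in \S\ref{scn:inequality} is a variant of the Donnelly--Fefferman estimate \cite{DF}, with a weight familiar from \cite{OT}. Estimates of this kind were applied to isolated singularities by Ohsawa; see \cite{Oh}. We prove the inequality directly, and do not need complete metrics, harmonic forms, or solutions of the $\dbar$-equation.

The same integration by parts also gives, in a few lines, the extension theorem \cite[Theorem~1.4]{KS} for normal algebraic varieties. The problem of finding an analytic approach to it was raised in \cite[\S1.2]{KS}.

\begin{introtheorem}\label{extension}
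Let $f\colon Y\to Z$ be a resolution of a normal complex variety of dimension $n$, and let $0\leq p<n$. If $f_*\Omega_Y^{p+1}$ is reflexive, then so is $f_*\Omega_Y^p$. In particular, if $Z$ has rational singularities, then every regular form on its smooth locus extends to $Y$.
\end{introtheorem}

\section{The proof of local vanishing}

Varieties are irreducible, and a resolution is a proper birational morphism from a smooth variety. Both theorems are local on $Z$, so from now on $Z$ is a normal closed subvariety of $\CC^N$, with coordinates $y_1,\ldots,y_N$. For any resolution $f\colon Y\to Z$, we write $E$ for the sum of the prime divisors whose image has codimension at least $2$.

\subsection{Preliminaries}\label{scn:prelim}
Call a resolution \emph{admissible} if it is the blow-up of an ideal $\mathfrak{a}\subseteq\shO_Z$ whose zero locus has codimension at least $2$. Every resolution $Y\to Z$ is dominated by an admissible one. Indeed, as $Z$ is normal, the resolution is an isomorphism outside a closed subset $W\subseteq Z$ of codimension at least $2$. It is therefore dominated by a blow-up of $Z$ with center supported in $W$ \cite[Tag~081T]{Stacks}. By Hironaka's theorem this can be made smooth by further blow-ups with centers over $W$, and the composition is again a blow-up with center supported in $W$ \cite[Tag~080L]{Stacks}.

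Suppose that $f$ is admissible, with $\mathfrak{a}=(g_0,\ldots,g_\ell)$. Then $Y$ is a closed submanifold of $\CC^N\times\PP^\ell$, and the invertible ideal $\mathfrak{a}\shO_Y$ has zero locus $E$. On $Y\smallsetminus E$ we consider the function
$$\varphi=\log\sum_j|g_j|^2+\sum_k|y_k|^2-C,$$
where $C$ is a constant. If $h$ is a local generator of $\mathfrak{a}\shO_Y$, then across $E$ we have
\begin{equation}\label{eq:phi}
\varphi=\log|h|^2+(\text{smooth})\quad\text{and}\quad \partial\varphi=\frac{dh}{h}+(\text{smooth}).
\end{equation}
Thus $\varphi$ tends to $-\infty$ along $E$, and by choosing $C$ we can arrange that $\varphi\leq -1$ on any given compact subset of $Y$. The form $\omega=i\partial\dbar\varphi$ extends to a K\"ahler form on all of $Y$, namely the restriction of the sum of the Euclidean and Fubini--Study forms.

Functions are integrated against $dV=\omega^n/n!$. Norms are normalized so that the $dz_I\wedge d\bar{z}_J$ are orthonormal at a point where $\omega=i\sum dz_j\wedge d\bar{z}_j$. Then $|\alpha\wedge\beta|\leq|\alpha|\,|\beta|$ for forms of complementary degrees, while for $(p,0)$-forms
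\begin{equation}\label{eq:norm}
i^{p^2}\alpha\wedge\bar{\beta}\wedge\frac{\omega^{n-p}}{(n-p)!}=\langle\alpha,\beta\rangle\,dV.
\end{equation}

\begin{lemma}\label{poles}
Let $f$ be admissible, $U\subseteq Y$ a Zariski open subset, and $s$ a regular $p$-form on $U\smallsetminus E$. If $|s|^2/|\varphi|$ is integrable near every point of $U\cap E$, then $s$ is regular on $U$.
\end{lemma}

\begin{proof}
Otherwise $s$ has a pole along a component of $U\cap E$. Near a general point of this component, take coordinates in which $E$ is given by $z_1=0$, and put $r=|z_1|$. By (\ref{eq:phi}), we have $|s|^2/|\varphi|\geq c/(r^2|\log r|)$ near that point, for some $c>0$. This is not integrable, since $\int_0^{1/2}\frac{dr}{r|\log r|}=\infty$.
\end{proof}

\subsection{The dual problem}\label{scn:dual}
Let $f$ be any resolution, let $x\in Z$ be a closed point, and put $K=f^{-1}(x)$. Denote by $I$ the injective hull of the residue field of $\shO_{Z,x}$. For a locally free sheaf $\shG$ on $Y$, duality for the proper morphism $f$, followed by local duality at $x$ \cite[VII.3.3 and V.6.2]{Ha}, gives
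$$\RR\Gamma_K(Y,\shG^\vee\otimes\Omega^n_Y)[n]\simeq
\RR\Gamma_x\,\RR\mathcal{H}om(\RR f_*\shG,\omega_Z^\bullet)\simeq \Hom\big((\RR f_*\shG)_x,I\big).$$
The functor $\Hom(-,I)$ is exact and faithful, so taking cohomology in degree $1-n$ we obtain
\begin{equation}\label{eq:duality}
(R^{n-1}f_*\shG)_x=0\iff H^1_K(Y,\shG^\vee\otimes\Omega_Y^n)=0.
\end{equation}

A torsion-free sheaf $\shF$ has no local sections supported on $K$. Therefore $H^1_K(Y,\shF)=\Gamma(Y,j_*j^*\shF/\shF)$, where $j$ is the inclusion of $Y\smallsetminus K$. In other words, a class is given by a finite Zariski open cover $Y=\bigcup U_a$ and sections
$$s_a\in\Gamma(U_a\smallsetminus K,\shF)\quad\text{with}\quad s_a-s_b\in\Gamma(U_a\cap U_b,\shF),$$
and it is zero if and only if $s_a\in\Gamma(U_a,\shF)$ for all $a$. We call $(s_a)$ a \emph{principal part} for $\shF$.

Let $\shF_Y\subseteq\Omega_Y^{n-1}$ be the subsheaf of forms that restrict to zero on the smooth locus of each component of $E$. If $E$ has simple normal crossings, then
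\begin{equation}\label{eq:F}
\shF_Y=\Omega_Y^{n-1}(\log E)\otimes\shO_Y(-E)\simeq\Omega_Y^1(\log E)^\vee\otimes\Omega^n_Y.
\end{equation}
Indeed, where $E$ is given by $z_1\cdots z_d=0$, the first two sheaves both consist of the forms $\sum_k c_k\,dz_1\wedge\cdots\wedge\widehat{dz_k}\wedge\cdots\wedge dz_n$ with $c_k$ divisible by $z_k$ for $k\leq d$. The isomorphism is given by the wedge product.

Finally, if $\eta$ is a regular $(n-1)$-form and $t$ is a local equation of a prime divisor $D$, then
\begin{equation}\label{eq:residue}
\eta|_D=0\iff \frac{dt}{t}\wedge\eta\ \text{ is regular},
\end{equation}
as one sees at a general point of $D$, where $t$ is a coordinate.

\subsection{A weighted inequality}\label{scn:inequality}
Fix a smooth nondecreasing function $\chi\colon\RR\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $m\geq 1$ and $\tau<0$, put $\theta_m(\tau)=\chi(\tau+m)/|\tau|$. This vanishes for $\tau\leq -m$, and increases to $1/|\tau|$ as $m\to\infty$. Since $\theta_m'(\tau)\geq\chi(\tau+m)/\tau^2$, we have
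\begin{equation}\label{eq:theta}
\theta_m^2\leq\theta_m'\quad\text{and}\quad\theta_m^2\leq\theta_m\quad\text{on }(-\infty,-1].
\end{equation}

In the next statement, nothing is assumed about the growth of $u$ along $E$.

\begin{lemma}\label{inequality}
Let $f$ be admissible, and let $u$ be a smooth $(n-1,0)$-form on $Y\smallsetminus E$. Suppose that $u$ vanishes outside a compact subset $S\subseteq Y$ on which $\varphi\leq-1$. Then
$$\int_{S\smallsetminus E}\frac{|u|^2}{|\varphi|}\leq\int_{S\smallsetminus E}\big(|\partial u|^2+|\partial\varphi\wedge\dbar u|^2\big).$$
\end{lemma}

\begin{proof}
Write $\theta=\theta_m(\varphi)$ and $\theta'=\theta_m'(\varphi)$, and put $v=\partial\varphi\wedge u$ and $w=\partial\varphi\wedge\dbar u$. With $\epsilon=i^{(n-1)^2+1}$, consider the form
$$\Xi=\epsilon\,\theta\,\dbar\varphi\wedge u\wedge\bar{u}.$$
Since $\theta$ vanishes near $E$, it has compact support in $Y\smallsetminus E$. It has type $(n-1,n)$, so $d\Xi=\partial\Xi$, and the Leibniz rule and (\ref{eq:norm}) give
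$$d\Xi=\big(\theta'|v|^2+\theta|u|^2\big)\,dV\pm\epsilon\,\theta\,\partial u\wedge\bar{v}\pm\epsilon\,\theta\,u\wedge\bar{w}.$$
By Stokes' theorem $\int d\Xi=0$. Using (\ref{eq:theta}) in the second line, we get
\begin{align*}
\int\big(\theta'|v|^2+\theta|u|^2\big)&\leq\int\big(\theta|v|\,|\partial u|+\theta|u|\,|w|\big)\\
&\leq\frac12\int\big(\theta'|v|^2+\theta|u|^2\big)+\frac12\int\big(|\partial u|^2+|w|^2\big).
\end{align*}
The left-hand side is finite, hence $\int\theta|u|^2\leq\int(|\partial u|^2+|w|^2)$. Now let $m\to\infty$ and use monotone convergence.
\end{proof}

\subsection{Principal parts with regular differential}
The following is the main step. It uses no assumption on the singularities of the normal variety $Z$, or on those of $E$.

\begin{proposition}\label{closed}
Let $n\geq 2$, let $f$ be any resolution, and let $(s_a)$ be a principal part for $\shF_Y$. If every $ds_a$ is regular on $U_a$, then every $s_a$ is a regular $(n-1)$-form on $U_a$.
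\end{proposition}

\begin{proof}
Choose $\pi\colon Y'\to Y$ such that $f\circ\pi$ is an admissible resolution. The image in $Y$ of an exceptional prime divisor of $f\circ\pi$ is either a component of $E$ or has dimension at most $n-2$. Hence $\pi^*$ takes sections of $\shF_Y$ to sections of $\shF_{Y'}$, and $(\pi^*s_a)$ satisfies the hypothesis on $Y'$. If $\pi^*s_a$ is regular then so is $s_a$, because $\pi$ is an isomorphism over the complement of a subset of codimension at least $2$. We may thus assume that $f$ is admissible. We may also assume that $K\subseteq E$, since otherwise $K$ is a point and there can be no poles.

Add to the cover the open set $U_0=Y\smallsetminus K$, with $s_0=0$. As $K$ is compact, there is a smooth partition of unity $(\rho_a)$ subordinate to the cover such that $\rho_a$ has compact support for $a\neq 0$. The form
$$u=\sum_a\rho_as_a$$
is smooth on $Y\smallsetminus E$ and vanishes outside a compact subset of $Y$, on which we may assume that $\varphi\leq-1$. On $U_b\smallsetminus E$ we have
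$$u=s_b+\sum_a\rho_a(s_a-s_b),$$
and the last sum is smooth on all of $U_b$. Since $\partial s_b=ds_b$ is regular, $\partial u$ extends smoothly across $E$. The same holds for
$$\partial\varphi\wedge\dbar u=-\sum_a\dbar\rho_a\wedge\partial\varphi\wedge(s_a-s_b).$$
Indeed, by (\ref{eq:phi}) the form $\partial\varphi$ is locally a smooth form plus a linear combination of the $dt/t$, where $t$ runs over equations of the components of $E$; and (\ref{eq:residue}) applies because $s_a-s_b$ is a section of $\shF_Y$.

The right-hand side in Lemma~\ref{inequality} is therefore finite. Since $u-s_b$ is smooth on $U_b$, it follows that $|s_b|^2/|\varphi|$ is integrable near every point of $U_b\cap E$. By Lemma~\ref{poles}, $s_b$ is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix a closed point $x\in Z$. By (\ref{eq:duality}), the hypothesis implies that every principal part for $\Omega^n_Y$ along $K=f^{-1}(x)$ consists of regular forms. By (\ref{eq:duality}) and (\ref{eq:F}), it is enough to show that for every principal part $(s_a)$ for $\shF_Y$ we have $s_a\in\Gamma(U_a,\shF_Y)$.

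First, $(ds_a)$ is a principal part for $\Omega_Y^n$. Hence the $ds_a$ are regular, and by Proposition~\ref{closed} so are the $s_a$.

Next, let $D$ be a component of $E$. After refining the cover, we may assume that $D$ has an equation $t_a$ on each $U_a$. By (\ref{eq:residue}), the $n$-form $\sigma_a=\frac{dt_a}{t_a}\wedge s_a$ is regular on $U_a\smallsetminus K$. Moreover
$$\sigma_a-\sigma_b=\frac{dt_a}{t_a}\wedge(s_a-s_b)+d\log(t_a/t_b)\wedge s_b$$
is regular on $U_a\cap U_b$: the first term by (\ref{eq:residue}), and the second because $t_a/t_b$ is a unit and $s_b$ is regular. Thus $(\sigma_a)$ is a principal part for $\Omega^n_Y$, and the $\sigma_a$ are regular. By (\ref{eq:residue}) this means that $s_a|_D=0$. As $D$ was arbitrary, we conclude that $s_a\in\Gamma(U_a,\shF_Y)$. \qed

\section{Application to the extension of forms}

We finish by repeating the computation of \S\ref{scn:inequality} for a single form of arbitrary degree. This is not needed for Theorem~\ref{main}.

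\begin{proof}[Proof of Theorem~\ref{extension}]
The sheaf $f_*\Omega^q_Y$ does not depend on the resolution, and it is reflexive precisely when every regular $q$-form on the smooth locus of the affine variety $Z$ is regular on $Y$. We may therefore assume that $f$ is admissible. Let $s$ be a regular $p$-form on the smooth locus of $Z$, viewed as a form on $Y\smallsetminus E$. By hypothesis, the $(p+1)$-forms $ds$ and $dy_k\wedge s$ are regular on $Y$.

Let $\rho$ be the pull-back to $Y$ of a smooth real function with compact support on $\CC^N$, and arrange that $\varphi\leq-1$ on $\Supp(\rho)$. Since $\partial\rho$ is a combination of the $dy_k$ with smooth coefficients, the form $\gamma=2\,\partial\rho\wedge s+\rho\,ds$ is smooth on $Y$, with compact support. Put $v=\rho\,\partial\varphi\wedge s$. With $\theta$ and $\theta'$ as in the proof of Lemma~\ref{inequality}, apply Stokes' theorem on $Y\smallsetminus E$ to the compactly supported $(n-1,n)$-form
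$$i^{p^2+1}\,\theta\,\dbar\varphi\wedge\rho^2s\wedge\bar{s}\wedge\frac{\omega^{n-p-1}}{(n-p-1)!}.$$
We have $\partial(\rho^2s)=\rho\gamma$, while $\partial\bar{s}=0$ and $\partial\omega=0$. Hence (\ref{eq:norm}) and (\ref{eq:theta}) give
$$\int\big(\theta'|v|^2+(n-p)\,\theta\,|\rho s|^2\big)\leq\int\theta\,|v|\,|\gamma|\leq\int\theta'|v|^2+\frac14\int|\gamma|^2.$$
Cancelling the finite term $\int\theta'|v|^2$ and letting $m\to\infty$, we see that $|\rho s|^2/|\varphi|$ is integrable. We can take $\rho=1$ near any given point of $Y$, so $s$ is regular on $Y$ by Lemma~\ref{poles}.

If $Z$ has rational singularities, then $f_*\Omega^n_Y$ is the dualizing sheaf of $Z$ by Kempf's criterion (see \cite[\S5.1]{KM}), and so it is reflexive. The last assertion follows by descending induction on $p$.
\end{proof}

\end{document}
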